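\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
\newcommand{\One}{\textup{OneEnd}}
\newcommand{\Ring}{\textup{EndRing}}
\newcommand{\Isog}{\textup{Isogeny}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sp}{Sp}

\title[Endomorphism rings from one endomorphism]{Equidistribution of isogenies and endomorphism rings of superspecial abelian varieties}
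\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a principally polarized superspecial abelian variety of fixed dimension $g$. Suppose that an oracle finds one non-scalar endomorphism of any such variety. We prove that the whole ring $\End(A)$ can then be computed in probabilistic polynomial time, with a number of calls to the oracle that depends only on $g$. The proof is unconditional and factors no integer. Such a reduction was known for elliptic curves, with polynomially many calls; in that case we show that four calls suffice. The method rests on the decay of matrix coefficients on the adelic quotient of a quaternionic unitary group. As applications, we reduce the worst case of the problem to its average case, and compare it with the problem of finding an isogeny.
\end{abstract}
\maketitle

\section{Introduction}

The security of cryptosystems built on supersingular elliptic curves leads to two questions:
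\begin{itemize}
\item Is it easier to find one non-scalar endomorphism of a curve than to find all its endomorphisms?
\item Are these problems easier for a random curve than for the worst one?
\end{itemize}
Up to polynomial factors, both answers are known to be negative.

\begin{theo}[A. Page and B. Wesolowski \cite{PW}, A. Herl\'edan Le Merdy and B. Wesolowski \cite{HW2}]\label{known}
Computing the endomorphism ring of a supersingular elliptic curve reduces, in probabilistic polynomial time, to finding one non-scalar endomorphism of such a curve. It is enough to be able to do the latter for a random curve.
\end{theo}

This leaves open the case of abelian varieties of higher dimension. Moreover, the reduction is not tight: the bound on the number of endomorphisms that it asks for grows polynomially with the size of the input. We settle both points here.

\subsection{From one endomorphism to the whole ring}

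Fix $g\geq1$ and let $p\geq7$ be a prime. By a \emph{variety} we mean a principally polarized superspecial abelian variety of dimension $g$ over $\overline\F_p$. For $g=1$ this is a supersingular elliptic curve. We write $\alpha^\dagger$ for the adjoint of a homomorphism with respect to the polarizations, and $\Trd$ for the reduced trace.

A homomorphism $\alpha$ is \emph{explicit, of size at most $\lambda$}, if $\Trd(\alpha^\dagger\alpha)\leq2^\lambda$ and $\alpha$ comes with a description of length at most $\lambda$ from which $\alpha(P)$ can be computed in time bounded by a fixed polynomial in $\lambda$ and the length of the point $P$. This is the usual notion of efficient representation.

\begin{defi}
The problem $\One_g$ is to find, given a variety $A$, an explicit element of $\End(A)\setminus\Z$.

The problem $\Ring_g$ is to find, given a variety $A$, explicit endomorphisms $\gamma_1,\dots,\gamma_{4g^2}$ and an integer $d\geq 1$ such that the $\gamma_i/d$ form a $\Z$-basis of $\End(A)$.
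\end{defi}

A solution of $\Ring_g$ gives the multiplication table and the Rosati involution (Lemma \ref{linalg}). It also solves $\One_g$, since some $\gamma_i$ is not a scalar. Our main result is the converse. Oracles may be probabilistic, with independent calls. We always denote by $\lambda$ a bound for the size of their answers.

\begin{theo}\label{main}
For every $g\geq1$ there are a constant $C_g$ and a probabilistic algorithm with the following properties. Given a variety $A$, it makes at most $C_g$ calls to an oracle for $\One_g$, runs in time polynomial in $\log p$ and $\lambda$, and solves $\Ring_g$ for $A$ with probability at least $3/4$.
\end{theo}

Different outputs can be compared by Lemma \ref{linalg}, so a majority vote makes the error probability exponentially small. For elliptic curves we prove a sharper statement.

\begin{theo}\label{four}
There is a probabilistic algorithm which, given a supersingular elliptic curve $A$ and $\eps\in(0,1)$, makes at most four calls to an oracle for $\One_1$ and runs in time polynomial in $\log p$, $\lambda$ and $1/\eps$. With probability at least $1-\eps$ it returns four explicit endomorphisms forming a basis of $\End(A)$. Otherwise it reports a failure.
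\end{theo}

\subsection{Random varieties and isogenies}

There are finitely many varieties up to isomorphism. Let $\mu$ be the probability on this set for which $\mu(A)$ is proportional to $1/|\Aut(A)|$.

\begin{coro}\label{average}
Let $\mathcal P$ be an algorithm which either solves $\One_g$, with an answer of size at most $\lambda$, or reports a failure. Suppose that it succeeds with probability at least $\eta>0$ when its input has law $\mu$. Then $\Ring_g$ can be solved for every variety, with probability at least $3/4$, using on average at most $2C_g/\eta$ runs of $\mathcal P$ and additional time polynomial in $\log p$, $\lambda$ and $1/\eta$.
\end{coro}

Let $\Isog_g$ be the problem of finding an explicit isogeny between two given varieties. We do not ask it to respect the polarizations.

\begin{coro}\label{isogeny}
In probabilistic polynomial time, and with a bounded expected number of calls, $\Ring_g$ reduces to $\Isog_g$, and $\Isog_g$ reduces to $\One_{2g}$. In particular, if one of the three problems has a polynomial-time probabilistic algorithm in each dimension, so do the other two.
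\end{coro}

For elliptic curves, the first reductions between such problems were heuristic \cite{EHLMP}. Besides Theorem \ref{known}, the closest result is that of K. Eisentr\"ager and G. Scullard \cite{ES}. They compute $\End(A)$ from two non-commuting endomorphisms, given the factorization of a discriminant.

Superspecial surfaces were proposed for cryptography in \cite{CDS}. Several algorithms for elliptic curves have since been extended, under heuristic assumptions, to higher dimension \cite{KLPT2,CEIV}. M. Montessinos \cite{Mon} proves reductions between some problems related to the endomorphism ring of a surface.

We take from \cite{PW} the idea of querying the oracle at the end of a random walk and pulling the answer back. Whatever the oracle does, the law of the result modulo a given integer is then almost invariant under conjugation. For $g\geq2$, the expansion of the isogeny graphs was deduced from property (T) by Y. Aikawa, R. Tanaka and T. Yamauchi \cite{ATY}. We need it with an arbitrary level structure, also at $p$. We obtain it from the decay of matrix coefficients, in the manner of L. Clozel, H. Oh and E. Ullmo \cite{COU}.

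Two difficulties remain. The first is that an answer of the oracle may lie in $\Z+N\End(A)$, for an unknown integer $N$ that is hard to factor and changes from one call to the next. The algorithm of \cite{PW} discovers such integers little by little. We do not look for them. We compute one order $R\subset\End(A)$ and rescale later answers so that they become primitive in $R$. With high probability, they are then all divisible by the \emph{same} power of each relevant prime (Lemma \ref{rescale}), and a common factor is harmless.

The second difficulty is that, for $g\geq2$, the maximal order at $p$ is not unique. We produce random conjugates of arbitrary maximal orders, and recover the right one from them by a median (Proposition \ref{small}).

\subsection{Notation}\label{notation}

Constants and polynomials may depend on $g$. Isomorphisms of varieties respect the polarizations. We fix a variety $A$ and put
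\[
\cO=\End(A),\qquad \cB=\cO\otimes\Q,\qquad \bG=\{x\in\cB : x^\dagger x=1\}.
\]
For a prime $q$, an index $q$ denotes completion at $q$. The following facts are classical \cite{IKO,Ek,JZ}.

The ring $\cO$ is a maximal order in the central simple algebra $\cB$, of dimension $4g^2$. The form $\Trd(xy^\dagger)$ is positive definite. The algebraic group $\bG$ is a $\Q$-form of $\Sp_{2g}$, and $\bG(\mathbb R)$ is compact. Put $K_q=\bG(\Q_q)\cap\cO_q$ and $K=\prod_qK_q$.

If $q\neq p$, the action on the Tate module identifies $\cO_q$ with $\mathrm M_{2g}(\Z_q)$, the involution with the symplectic adjoint, and $K_q$ with $\Sp_{2g}(\Z_q)$. At $p$, we have $\cO_p\simeq\mathrm M_g(\mathfrak o)$, where $\mathfrak o$ is the maximal order of the quaternion division algebra over $\Q_p$, and $\dagger$ is the conjugate transpose.

We decompose
\[
\cB=\Q\oplus W^+\oplus W^-,\qquad W^\pm=\{x : x^\dagger=\pm x,\ \Trd x=0\}.
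\]
We write $x^\pm$ for the components of $x$ in $W^\pm$, and $x^0=x^++x^-$. The space $W^+$ is zero when $g=1$. The left order of a full lattice $L\subset\cB$ is $\{x : xL\subset L\}$. The discriminant of an order $R$ with basis $(r_i)$ is $|\det\Trd(r_ir_j)|$. If $R\subset\cO$, it is a multiple of $[\cO:R]$.

Varieties are given by theta null points of level $4$, which lie in extensions of $\F_p$ of bounded degree. For $g=1$ one may use Weierstrass equations. Each variety has boundedly many theta null points, related by a fixed finite group of linear maps; the first in lexicographic order is its \emph{standard model}. Apart from the group law and the formation of products, we use only the following operations. They take probabilistic polynomial time for fixed $g$ \cite{Pila,LR1,CR,LR2}.
\begin{itemize}
\item Compute a basis of $A[q]$ and its Weil pairing, for an odd prime $q\neq p$. Here the time is polynomial in $q$ and $\log p$.
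\item For $\ell\in\{3,5\}$, compute the quotient of $A$ by a Lagrangian subgroup of $A[\ell]$, and evaluate the quotient isogeny and its adjoint.
\item List the isomorphisms from a variety to its standard model.
\end{itemize}

\subsection{Equidistribution of random isogenies}

Let $\ell\in\{3,5\}$. A \emph{walk of length $n$} from $A$ consists of $2n$ successive quotients, each by a uniformly chosen Lagrangian subgroup of the $\ell$-torsion, followed by a uniformly chosen isomorphism onto the standard model. It gives an explicit isogeny $\phi:A\to A'$ with $\phi^\dagger\phi=\ell^{2n}$. We put $u=\ell^{-n}\phi$, so that $u^\dagger u=1$.

Let $M\geq1$ be prime to $\ell$. It may be divisible by $p$. Put
\[
X(A')=\{\hat u\in\Hom(A,A')\otimes\widehat\Z : \hat u^\dagger\hat u=1\},
\]
and let $X_M(A')$ be the image of this set modulo $M$.

\begin{theo}\label{equi}
There is a constant $c_g$ with the following property. If $0<\eps<1$ and $n\geq c_g\log(pM/\eps)$, then the law of $(A',u\bmod M)$ is within $\eps$, in total variation, of the law for which $A'$ is distributed according to $\mu$ and, given $A'$, the second coordinate is uniform in $X_M(A')$.
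\end{theo}

We prove this in Sections \ref{decay} and \ref{walks}. Theorem \ref{four} is proved in Section \ref{elliptic}. Theorem \ref{main} and its corollaries are proved in Section \ref{general}.

\section{Decay of matrix coefficients}\label{decay}

\subsection{A bound independent of the characteristic}

Let $\mathbb A_f$ be the ring of finite ad\`eles. The space $Y=\bG(\Q)\backslash\bG(\mathbb A_f)$ is compact. Let $m_Y$ be its invariant probability, and $L^2_0(Y)$ the space of square-integrable functions of mean zero. The group $\bG(\Q_\ell)=\Sp_{2g}(\Q_\ell)$ acts on $L^2_0(Y)$ by right translations. We call this representation $\pi$.

\begin{theo}\label{coeff}
There is a function $\xi:\Sp_{2g}(\Q_\ell)\to[0,1]$, tending to $0$ at infinity and depending only on $g$ and $\ell$, such that
\[
|\langle\pi(h)f_1,f_2\rangle|\leq\xi(h)\,\|f_1\|_2\|f_2\|_2
\]
for all $K_\ell$-invariant $f_1,f_2\in L^2_0(Y)$.
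\end{theo}

This combines known results. By strong approximation \cite[Theorem 7.12]{PR}, $\pi$ has no nonzero invariant vector. For $g\geq2$, the theorem of H. Oh \cite[Theorem 1.1]{Oh} gives one function $\xi$ valid for all such unitary representations. For $g=1$, the representation $\pi$ is tempered, by the Jacquet--Langlands correspondence and Deligne's bound (see the appendix of \cite{Lub}). One may then take the Harish-Chandra function \cite{CHH}.

\subsection{The walk on self-dual lattices}

Give $\Q_\ell^{2g}$ its standard symplectic form, and put $T_0=\Z_\ell^{2g}$. Consider the following regular bipartite graph. Its vertices are the self-dual lattices $T$, and the lattices $T'$ that are self-dual for $\ell$ times the form. We join $T$ to $T'$ when $T\subset T'\subset\ell^{-1}T$.

Take two steps of the simple random walk from $T_0$, and choose $h$ uniformly among the elements of $\Sp_{2g}(\Q_\ell)$ that map $T_0$ to the endpoint. The law $\nu$ of $h$ is symmetric and bi-$K_\ell$-invariant.

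\begin{lemm}\label{gap}
There is an integer $n_0$, depending only on $g$, such that $\|\pi(\nu)^{n_0}\|\leq1/2$.
\end{lemm}

\begin{proof}
Since $\nu$ is bi-$K_\ell$-invariant, Theorem \ref{coeff} gives $\|\pi(\nu)^n\|\leq\int\xi\,d\nu^{*n}$. The component of $T_0$ in the graph is infinite, as it contains all the lattices $\mathrm{diag}(\ell^jI_g,\ell^{-j}I_g)T_0$. On an infinite connected regular graph, the transition probabilities of the simple random walk tend to $0$. Hence $\nu^{*n}$ gives every compact set a mass tending to $0$, and the integral tends to $0$.
\end{proof}

\section{Equidistribution}\label{walks}

\subsection{Proof of the equidistribution theorem}

We recall the adelic description of the set of varieties.

\begin{fact}[\cite{IKO,Ek,JZ}]\label{adelic}
For every variety $A'$, the set $X(A')$ is a nonempty right $K$-torsor, and there is $v\in\Hom(A,A')\otimes\Q$ with $v^\dagger v=1$. The map $(A',\hat u)\mapsto\bG(\Q)v^{-1}\hat u$ is a bijection from the isomorphism classes of pairs with $\hat u\in X(A')$ onto $Y$. Moreover, $\sum_{A'}1/|\Aut(A')|$ equals $\prod_{i=1}^g(p^i+(-1)^i)$ times a constant depending only on $g$.
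\end{fact}

The varieties thus correspond to the $K$-orbits in $Y$, with stabilizers $\Aut(A')$. Drawing a point according to $m_Y$ amounts to drawing $A'$ according to $\mu$, and then $\hat u$ uniformly in $X(A')$.

\begin{proof}[Proof of Theorem \ref{equi}]
Let $(A',\hat u)$ correspond to $y\in Y$. Let $\psi:A'\to A''$ be the composite of two random quotients, and put $w=\psi/\ell$. Define $\hat u'\in X(A'')$ by $\hat u'_q=w\hat u_q$ for $q\neq\ell$, and by choosing $\hat u'_\ell$ uniformly. Then $(A'',\hat u')$ corresponds to $yh$, where
\[
h=\hat u_\ell^{-1}w^{-1}\hat u'_\ell\in\bG(\Q_\ell).
\]
Through $\hat u_\ell$, the Tate modules of the two quotients are lattices $T_0\subset T'\subset T''$. The path $T_0,T',\ell T''$ consists of two steps of the simple random walk on the graph above, and $hT_0=\ell T''$. So $h$ has law $\nu$, whatever the pair $(A',\hat u)$.

Let $K[M]$ be the group of elements of $K$ congruent to $1$ modulo $M$. Let $\Omega$ be its image in $Y$, and $f=\mathbf 1_\Omega/m_Y(\Omega)$. Starting from a uniform point of $\Omega$ and repeating the previous step $n$ times, we obtain a point $y_n$ with density $1+\pi(\nu)^n(f-1)$. By Lemma \ref{gap}, its law differs from $m_Y$ by at most
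\[
\|\pi(\nu)^n(f-1)\|_2\leq2^{-\lfloor n/n_0\rfloor}m_Y(\Omega)^{-1/2}.
\]
We have $m_Y(\Omega)\geq\mu(A)M^{-4g^2}$. The group $\Aut(A)$ acts faithfully on $A[3]$, so Fact \ref{adelic} gives $\mu(A)\geq p^{-O(1)}$. The difference is therefore at most $\eps$ if $c_g$ is large enough.

The image of $y_n$ in $Y/K[M]$ is the class of $(A',u\bmod M)$ modulo $\Aut(A')$. The two laws in the theorem are both invariant under $\Aut(A')$; for the first one this is due to the random isomorphism that ends the walk. Their distance is thus the distance between their images in $Y/K[M]$.
\end{proof}

\subsection{Pulling back the answers of the oracle}\label{samples}

Suppose that we run a probabilistic procedure on $A'$, with output $Z$. By Theorem \ref{equi}, the law of $(A',Z,u\bmod M)$ is within $\eps$ of the \emph{ideal law}, under which $u\bmod M$ is uniform in $X_M(A')$ given $A'$ and $Z$. For several independent walks the errors add up. We shall use this only for events that are determined by such triples.

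A \emph{sample of level $M$} is obtained from such a walk, with $\ell=3$, by calling the oracle on $A'$. If the answer is $\alpha'$, the sample is the explicit non-scalar endomorphism
\[
\alpha=\phi^\dagger\alpha'\phi=\ell^{2n}u^{-1}\alpha'u\in\cO.
\]
Let $\star$ be one of the symbols $0,+,-$, with $\alpha'^\star\neq0$. Let $\beta'$ be the positive multiple of $\alpha'^\star$ that is primitive in $\End(A')$. We call $\beta=u^{-1}\beta'u$ the \emph{primitive part} of $\alpha^\star$. It is a rational multiple of $\alpha^\star$, and the algorithm does not know which one.

Let $q\neq p$ be a prime dividing $M$. Under the ideal law, and given $A'$ and $\alpha'$,
\begin{equation}\label{conj}
\beta\bmod q\ \text{ is uniform in a nonzero $\Sp_{2g}(\F_q)$-conjugacy class of }\mathrm M_{2g}(\F_q).
\end{equation}
We need some properties of these classes. Their proof is postponed to Section \ref{finite}. Put $\mathcal W^\pm_q=W^\pm_q\cap\cO_q$ and $\overline W{}^\pm=\mathcal W^\pm_q/q\mathcal W^\pm_q$. When $q\nmid2gp$, we have $\mathrm M_{2g}(\F_q)=\F_q\oplus\overline W{}^+\oplus\overline W{}^-$.

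\begin{lemm}\label{classes}
There is $q_1>\max(5,2g)$, depending only on $g$, such that the following holds for every prime $q\geq q_1$ other than $p$. The sign $+$ is omitted when $g=1$.
\begin{enumerate}
\item The modules $\overline W{}^\pm$ are irreducible under $\Sp_{2g}(\F_q)$.
\item For each sign, the products of $8g^2$ elements of $\mathcal W^\pm_q$ span $\cO_q$ over $\Z_q$.
\item An affine subspace of $\mathrm M_{2g}(\F_q)$ that does not contain a given $\Sp_{2g}(\F_q)$-conjugacy class contains at most a proportion $24g/q$ of it.
\end{enumerate}
\end{lemm}

The next lemma replaces the search for primitive parts. Let $R\subset\cO$ be an order. For $x\in\cB\setminus\{0\}$, let $\tilde x$ be the positive multiple of $x$ that is primitive in $R$.

\begin{lemm}\label{rescale}
Let $q$ be a prime, and fix a sign with $W^\pm\neq0$. There are an integer $e_q\geq0$ and a proper subspace $U_q$ of $\overline W{}^\pm$, depending only on $R$, $q$ and the sign, with the following property. If $\beta\in W^\pm\cap\cO_q$ and $\beta\bmod q\notin U_q$, then
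\[
\tilde\beta\in q^{e_q}\Z_q^\times\,\beta .
\]
\end{lemm}

\begin{proof}
Let $e_q$ be the least integer such that $q^{e_q}\mathcal W^\pm_q\subset R_q$. The module $\{x\in\mathcal W^\pm_q : q^{e_q-1}x\in R_q\}$ contains $q\mathcal W^\pm_q$ and is different from $\mathcal W^\pm_q$. Let $U_q$ be its reduction. If $\beta\bmod q\notin U_q$, then $q^{e_q}\beta$ lies in $R_q$ and $q^{e_q-1}\beta$ does not. Thus $q^{e_q}\beta$ is primitive in $R_q$, as is $\tilde\beta$.
\end{proof}

If $\beta$ is the primitive part of $\alpha^\pm$, then $\tilde\beta=\widetilde{\alpha^\pm}$. This element can be computed, thanks to the following standard lemma.

\begin{lemm}\label{linalg}
Given explicit $x,y\in\cO$, one can compute $\Trd(xy)$ and $\Trd(xy^\dagger)$ in polynomial time. Hence one can find the linear relations between explicit endomorphisms. Once an explicit $\Q$-basis of $\cB$ is known, one can compute the product, the involution, and the coordinates of any explicit endomorphism.
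\end{lemm}

\begin{proof}
By the Cauchy--Schwarz inequality, these traces are integers of polynomial length. Modulo an odd prime $q\neq p$, they are given by the matrices of $x$ and $y$ on $A[q]$ and by the Weil pairing. These are found in time polynomial in $q$. We conclude by the Chinese remainder theorem, using small primes. The other assertions follow because $\Trd(xy^\dagger)$ is positive definite.
\end{proof}

Sums, products, intersections and left orders of lattices in $\cB$ are then computed by linear algebra over $\Z$.

\section{The case of elliptic curves}\label{elliptic}

In this section $g=1$. We can use the following division algorithm.

\begin{fact}[D. Robert \cite{Rob}; see \cite{HW1}]\label{division}
Given an explicit endomorphism $\gamma$ of a supersingular elliptic curve and an integer $d\geq1$, one can decide in polynomial time whether $\gamma/d$ is an endomorphism and, if so, make it explicit.
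\end{fact}

\begin{proof}[Proof of Theorem \ref{four}]
We choose the lengths of the four walks so that their errors add up to at most $\eps/3$, and we argue under the ideal law.

\smallskip
\emph{The first two calls.} Let $q_0\neq p$ be a prime larger than $q_1$ and $72/\eps$. Draw two samples $\alpha_1,\alpha_2$ of level $q_0$, and let $\beta_1,\beta_2$ be the primitive parts of $\alpha_1^-,\alpha_2^-$. The centralizer of $\beta_1$ in $\overline W{}^-$ is a proper subspace. By \eqref{conj} and Lemma \ref{classes}, the two samples commute with probability at most $24/q_0\leq\eps/3$. If they do not commute,
\[
R=\Z+\Z\alpha_1+\Z\alpha_2+\Z\alpha_1\alpha_2
\]
is an order in $\cO$. Let $I$ be its discriminant and $T=\max(q_1,288\,\eps^{-1}\log_2I)$. Let $I'$ be the largest divisor of $I$ that is prime to $p$ and to all primes $q\leq T$.

\smallskip
\emph{The last two calls.} Draw two samples $\alpha_3,\alpha_4$ of level $I'$. Let $\beta_3,\beta_4$ be the primitive parts of $\alpha_3^-,\alpha_4^-$, and put
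\[
\Delta(x,y)=\Trd(xy)^2-\Trd(x^2)\Trd(y^2).
\]
Call a prime $q\mid I'$ \emph{good} if $\beta_3$ and $\beta_4$ lie outside $U_q$ modulo $q$, and $\Delta(\beta_3,\beta_4)$ is a unit at $q$.

Each of the first two conditions fails with probability at most $24/q$. Now fix $\beta_3$ and the conjugacy class of $\beta_4$ modulo $q$. The third condition excludes at most two values of $\Trd(\beta_3\beta_4)$, hence at most two affine hyperplanes of $\overline W{}^-$. Neither contains the class, because the differences of its elements span a nonzero submodule, which is $\overline W{}^-$. So $q$ is good with probability at least $1-96/q$. Since $I'$ has at most $\log_2I$ prime factors, they are all good with probability at least $1-\eps/3$. We assume this from now on.

\smallskip
\emph{The large primes.} Compute $\tilde\beta_3,\tilde\beta_4\in R$. By Lemma \ref{rescale}, the integer $\Delta(\tilde\beta_3,\tilde\beta_4)$ has valuation $4e_q$ at each $q\mid I'$. Its largest divisor composed of primes dividing $I'$ is therefore $N^4$, where
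\[
N=\prod_{q\mid I'}q^{e_q}.
\]
So $N$ is found by greatest common divisors and a fourth root. The elements $\tilde\beta_3/N$ and $\tilde\beta_4/N$ lie in $\cO$. Indeed, at $q\mid I'$ they are unit multiples of $\beta_3$ and $\beta_4$, and at the other primes $N$ is a unit.

Let $R'\subset\cO$ be the order generated by these two elements and $R$. The Gram determinant of $1,\beta_3,\beta_4,\beta_3\beta_4$ for the trace form is $-\Delta(\beta_3,\beta_4)^2$. Hence $R'_q=\cO_q$ for $q\mid I'$. The index $[\cO:R']$ is thus divisible only by $p$ and by primes $q\leq T$.

\smallskip
\emph{The remaining primes.} For $q\leq T$, use Fact \ref{division} to test whether one of the $q^4-1$ nonzero classes of $q^{-1}R'/R'$ lies in $\cO$. If so, enlarge $R'$ and start again. There are at most $\log_2I$ enlargements. At $p$, the algebra $\cB_p$ has a unique maximal order, which can be computed by Fact \ref{maximal} below. All these orders lie between $R$ and $I^{-1}R$, so they have bases of polynomial size.

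Finally, we check that the resulting order has discriminant $p^2$, and we apply Fact \ref{division} to a basis. If these checks succeed, the order is $\cO$. If any step cannot be carried out, we report a failure.
\end{proof}

\section{The case of arbitrary dimension}\label{general}

We now allow any $g$, and we make no use of a division algorithm. We proceed in three steps. We first find some order in $\cO$. We then correct it at the large primes dividing its discriminant, which we do not know. Last, we correct it at $p$ and at the small primes. In the three propositions below, $\eps>0$ is a fixed constant.

\subsection{A first order}

\begin{prop}\label{first}
With $4g^2$ calls and in polynomial time, one can compute an explicit $\Q$-basis of $\cB$ and an order $R\subset\cO$. The procedure reports a failure with probability at most $\eps$.
\end{prop}

\begin{proof}
Let $q\neq p$ be a prime larger than $q_1$ and $192g^3/\eps$. Draw $4g^2$ samples $\alpha_i$ of level $q$, with total error $\eps/2$. Let $\beta_i$ be the primitive part of $\alpha_i^0$.

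The conjugacy class of $\beta_i\bmod q$ spans a nonzero submodule of $\overline W{}^+\oplus\overline W{}^-$. The nonzero summands are irreducible and have different dimensions, so this submodule contains one of them. By Lemma \ref{classes}(2), the class is contained in no proper subalgebra of $\mathrm M_{2g}(\F_q)$.

Therefore, as long as $1,\beta_1,\dots,\beta_{i-1}$ generate a proper subalgebra modulo $q$, the element $\beta_i$ lies outside it with ideal probability at least $1-24g/q$. Except with ideal probability $96g^3/q\leq\eps/2$, the $\beta_i$ generate $\cO/q\cO$. In that case the $\alpha_i$ generate $\cB$.

Using Lemma \ref{linalg}, we select a basis of $\cB$ containing $1$ among the words of length at most $4g^2$ in the $\alpha_i$. If there is none, we report a failure. Let $L\subset\cO$ be the lattice that it spans, and $R$ the left order of $L$. Since $1\in L$, we have $R\subset L\subset\cO$.
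\end{proof}

We fix such a basis and such an order $R$, of discriminant $I$. Put
\[
T=\max(q_1,384g^3\eps^{-1}\log_2I),\qquad S=\{p\}\cup\{q\text{ prime} : q\leq T\}.
\]
Let $I'$ be the largest divisor of $I$ prime to all the elements of $S$.

\subsection{The large primes}

\begin{prop}\label{large}
With $8g^2$ calls and in polynomial time, one can compute a lattice $P\subset\cB$ which, with probability at least $1-\eps$, satisfies $P_q=\cO_q$ for all $q\mid I'$.
\end{prop}

\begin{proof}
We may assume $I'>1$. Draw $8g^2$ samples of level $I'$, with total error $\eps/2$. None is a scalar. So, for one of the two signs, at least $4g^2$ of them have a nonzero component in $W^\pm$. Keep the first $4g^2$ such samples $\alpha_i$, and let $\beta_i$ be the primitive part of $\alpha_i^\pm$. This selection depends only on the answers of the oracle, so \eqref{conj} still applies. Compute
\[
L=\sum_i\Z\tilde\beta_i,
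\]
and the lattice $J$ spanned by the products of $8g^2$ elements of $L$. If $J$ has full rank, let $P$ be its left order.

Let $q\mid I'$. By Lemma \ref{classes}, each $\beta_i$ falls in $U_q$ with ideal probability at most $24g/q$. The same bound holds for its falling in the span of the previous ones, as long as that span is a proper subspace of $\overline W{}^\pm$. Since $\dim\overline W{}^\pm\leq4g^2$, the $\beta_i$ all avoid $U_q$ and span $\overline W{}^\pm$, except with ideal probability $192g^3/q$. The sum of these probabilities over $q\mid I'$ is at most $\eps/2$.

Outside these events, Lemma \ref{rescale} and Nakayama's lemma give $L_q=q^{e_q}\mathcal W^\pm_q$ for all $q\mid I'$. By Lemma \ref{classes}(2), $J_q=q^{8g^2e_q}\cO_q$. Hence $J$ has full rank and $P_q=\cO_q$.
\end{proof}

\subsection{The characteristic and the small primes}

The previous argument fails at $p$ and at the primes dividing $2g$, where the modules $\overline W{}^\pm$ can be reducible. At small primes its error probability is also too large. But these primes are known, and so we can use the following result.

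\begin{fact}[G. Ivanyos and L. R\'onyai \cite{IR}]\label{maximal}
Given an order in a semisimple $\Q$-algebra and a finite list of primes, one can compute in probabilistic polynomial time an order containing it and maximal at these primes.
\end{fact}

We recall the description of local maximal orders \cite[\S17]{Rei}. Write $\cB_q=\End_D(V)$. Here $D=\Q_q$ and $V=D^{2g}$ if $q\neq p$, while $D$ is the quaternion division algebra and $V=D^g$ if $q=p$. Let $\varpi$ be a uniformizer of $D$. Lattices in $V$ are understood to be right modules over the valuation ring of $D$. Every maximal order is $\End(\Lambda)$ for a lattice $\Lambda$, which is unique up to replacing it by $\Lambda\varpi^s$ with $s\in\Z$.

Write $\cO_q=\End(\Lambda_0)$ and $\overline V=\Lambda_0/\Lambda_0\varpi$. This is a vector space with $q^{2g}$ elements over the residue field of $D$. The next lemma is also proved in Section \ref{finite}.

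\begin{lemm}\label{vectors}
Let $v\in\overline V$ be nonzero and let $H$ be a proper subspace of $\overline V$. If $k$ is uniform in $K_q$, the probability that $kv\in H$ is at most $\rho_q$, where
\[
\rho_q=\frac{q^{2g-1}-1}{q^{2g}-1}<\frac1q\quad\text{for }q\neq p,\qquad\rho_p=\frac2p .
\]
\end{lemm}

Let $\cO_i$ be a maximal order of $\cB_q$. Write $\cO_i=\End(\Lambda_i)$ with $\Lambda_i\subset\Lambda_0$ and $\Lambda_i\not\subset\Lambda_0\varpi$. For two lattices put
\[
d(\Lambda,\Lambda')=\min\{a\in\Z : \Lambda\varpi^a\subset\Lambda'\},
\]
and let $f_i=d(\Lambda_0,\Lambda_i)$. We attach to $\cO_i$ two subspaces of $\overline V$:
\[
E_i=\text{image of }\Lambda_i,\qquad H_i=\text{image of }\{x\in\Lambda_0 : x\varpi^{f_i-1}\in\Lambda_i\}.
\]
The first is nonzero. The module defining the second contains $\Lambda_0\varpi$ and differs from $\Lambda_0$, so $H_i$ is proper. For two such orders, the definitions give
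\begin{equation}\label{distance}
d(\Lambda_j,\Lambda_i)\leq f_i,\quad\text{with equality unless }E_j\subset H_i .
\end{equation}

\begin{lemm}\label{median}
Let $m$ be odd, and let $\cO_1,\dots,\cO_{2m}$ be orders of $\cB$ that are maximal at $q$. Suppose that:
\begin{enumerate}
\item the subspaces $E_1,\dots,E_m$ span $\overline V$;
\item for each $j\leq m$, fewer than $m/2$ indices $i>m$ satisfy $E_j\subset H_i$.
\end{enumerate}
Then one can compute from $q$ and these orders, in polynomial time, a lattice whose completion at $q$ is $\cO_q$.
\end{lemm}

\begin{proof}
We work locally at $q$. Let $\fP$ be the radical of $\cO_1$. It is $q\cO_1$ if $q\neq p$. If $q=p$, it is $p$ times the dual of $\cO_1$ for the trace form.

The map $\Lambda\mapsto\Hom(\Lambda_1,\Lambda)$ is an inclusion-preserving bijection from the lattices of $V$ onto the fractional right ideals of $\cO_1$. It turns multiplication by $\varpi$ into right multiplication by $\fP$, and the left order of $\Hom(\Lambda_1,\Lambda)$ is $\End(\Lambda)$. The ideal $J_i=\cO_i\cO_1$ has left order $\cO_i$. Therefore
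\[
J_i=\Hom(\Lambda_1,\Lambda_i\varpi^{s_i})
\]
for some integer $s_i$, with $s_1=0$. We must find these integers for $i\leq m$.

For $j\leq m<i$, compute the least integer $a_{ji}$ such that $J_j\fP^{a_{ji}}\subset J_i$. We have $a_{ji}=d(\Lambda_j,\Lambda_i)+s_i-s_j$, so
\[
a_{1i}-a_{ji}=s_j+d(\Lambda_1,\Lambda_i)-d(\Lambda_j,\Lambda_i).
\]
By \eqref{distance}, this number exceeds $s_j$ only if $E_j\subset H_i$, and is less than $s_j$ only if $E_1\subset H_i$. By hypothesis (2), $s_j$ is the median of the $m$ numbers $a_{1i}-a_{ji}$. We can therefore compute
\[
\sum_{j\leq m}J_j\fP^{-s_j}=\Hom\Big(\Lambda_1,\sum_{j\leq m}\Lambda_j\Big)=\Hom(\Lambda_1,\Lambda_0),
\]
where the last equality follows from hypothesis (1) and Nakayama's lemma. The left order of this ideal is $\cO_q$.
\end{proof}

It remains to produce maximal orders in general position. For this we run the whole of Proposition \ref{first} at the end of a walk.

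\begin{prop}\label{small}
Let $\ell\in\{3,5\}$. With a number of calls depending only on $g$ and $\eps$, and in polynomial time, one can compute lattices $P^{(q)}$, for $q\in S\setminus\{\ell\}$, such that with probability at least $1-\eps$ we have $P^{(q)}_q=\cO_q$ for all these $q$.
\end{prop}

\begin{proof}
Let $m$ be an odd constant, to be chosen below, and let $M$ be the product of the primes in $S\setminus\{\ell\}$. Make $2m$ independent walks $u_i:A\to A_i$, with total error $\eps/3$ for the modulus $M$.

Apply Proposition \ref{first} to each $A_i$, with failure probability $\eps/(6m)$. By Fact \ref{maximal}, enlarge the resulting order to an order $\cO'_i$ that is maximal at the primes of $S$. There is no reason for $\cO'_i$ to be contained in $\End(A_i)$. Compute $\cO_i=u_i^{-1}\cO'_iu_i\subset\cB$ with Lemma \ref{linalg}, and apply the algorithm of Lemma \ref{median} at each $q\mid M$.

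Condition on the pairs $(A_i,\cO'_i)$, and fix $q\mid M$. Replacing $u_i$ by $u_ik$, with $k\in K_q$, replaces $(E_i,H_i)$ by $(k^{-1}E_i,k^{-1}H_i)$. These subspaces thus depend only on $u_i\bmod q$. Under the ideal law, the pairs $(E_i,H_i)$ are independent, and each has a $K_q$-invariant law.

There are at most $q^{2g}$ hyperplanes in $\overline V$. By Lemma \ref{vectors}, hypothesis (1) of Lemma \ref{median} fails with probability at most $q^{2g}\rho_q^m$. Given $E_j$, the events $E_j\subset H_i$, for $i>m$, are independent and have probability at most $\rho_q<1/2$. By Chernoff's bound, hypothesis (2) fails with probability at most $m(4\rho_q(1-\rho_q))^{m/2}$. The total ideal probability of error is therefore at most
\[
\sum_{q\text{ prime}}\Big(q^{2g}\rho_q^m+m\big(4\rho_q(1-\rho_q)\big)^{m/2}\Big).
\]
The terms with $q\leq7$ tend to $0$ as $m\to\infty$. Those with $q\geq11$ are at most $q^{2g}(2/q)^m+m(8/q)^{m/2}$. So the sum tends to $0$ uniformly in $p$. We choose $m$ so that it is at most $\eps/3$.
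\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eps=1/16$. Apply Proposition \ref{first}, then Proposition \ref{large}, then Proposition \ref{small} with $\ell=3$. Apply Proposition \ref{small} once more with $\ell=5$, to treat the prime $3$. The number of calls depends only on $g$. All four steps succeed with probability at least $3/4$.

Let $I_q$ be the largest power of $q$ dividing $I$. When the four steps succeed,
\[
\cO=R+\big(P\cap I'^{-1}R\big)+\sum_{q\in S}\big(P^{(q)}\cap I_q^{-1}R\big).
\]
Indeed, $R\subset\cO\subset I^{-1}R$. At a prime dividing $I$, one of the terms in brackets has the same completion as $\cO$, and the others are contained in that of $R$. At any other prime, both sides have the same completion as $R$.

We return a basis of the right-hand side, written in the explicit basis of Proposition \ref{first} with a common denominator. We stop the algorithm if it exceeds the polynomial time needed by a successful run.
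\end{proof}

\subsection{Application to random varieties and to isogenies}

\begin{proof}[Proof of Corollary \ref{average}]
Given any variety, make a walk as in Theorem \ref{equi}, with $M=1$ and $\eps=\eta/2$, and run $\mathcal P$ at its end. It succeeds with probability at least $\eta/2$. Repeat until it does, and pull the answer back. This is an oracle for $\One_g$ which uses on average at most $2/\eta$ runs of $\mathcal P$. Its answers have size polynomial in $\lambda$ and $\log(p/\eta)$. We apply Theorem \ref{main} to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isogeny}]
We first reduce $\One_g$ to $\Isog_g$. Make a walk $\phi:A\to A'$ with $\ell=3$, $M=5$ and $\eps=1/4$, and ask for an isogeny $\psi:A'\to A$. Let $\psi_0$ be its positive multiple that is primitive in $\Hom(A',A)$. If $\psi\phi$ is a scalar, then $\psi_0u\bmod5$ is a nonzero scalar.

Under the ideal law, given $A'$ and $\psi$, we have $\psi_0u\equiv bk$, where $b$ is fixed and $k$ is uniform in $\Sp_{2g}(\F_5)$. The only scalars in this group are $\pm1$, so at most two values of $k$ make $bk$ a nonzero scalar. Thus $\psi\phi$ is a scalar with probability at most $1/60+1/4$. We detect this case by Lemma \ref{linalg} and start again. The first reduction now follows from Theorem \ref{main}.

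For the second, apply Proposition \ref{first} in dimension $2g$ to $A\times A'$. The off-diagonal blocks of the resulting basis are explicit and span $\Hom(A,A')\otimes\Q$. On this space the degree is a nonzero polynomial of degree $2g$. By the Schwartz--Zippel lemma, a combination of the blocks with random coefficients in $\{1,\dots,8g\}$ is an isogeny with probability at least $3/4$.
\end{proof}

\begin{rema}
For $g\geq2$, the algorithm of Theorem \ref{main} does not certify its output, and it returns the basis as quotients $\gamma_i/d$. We also do not claim a reduction from $\Isog_g$ to $\Ring_g$ in the same dimension $g$.
\end{rema}

\section{Orbits of finite classical groups}\label{finite}

We prove here the two lemmas that were left aside. Let $\langle\,,\rangle$ be the standard symplectic form, and put $N_v(x)=\langle v,x\rangle v$. The symplectic transvections are the maps $1+aN_v$.

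\begin{proof}[Proof of Lemma \ref{classes}]
For $q\neq p$, the statements involve only $\mathrm M_{2g}(\Z_q)$ and its symplectic adjoint. We may therefore replace $\cO$ by $\mathrm M_{2g}(\Z)$. Let $W$ be one of the nonzero spaces $W^\pm\subset\mathrm M_{2g}(\Q)$.

(1) The space $W^-$ is the Lie algebra $\mathfrak{sp}_{2g}$, and it is spanned by the $N_v$ with $v\in\Z^{2g}$. As modules, $W^-$ is the symmetric square of $\Q^{2g}$ and $W^+$ is the primitive part of its exterior square. Both are absolutely irreducible. By Burnside's theorem, the operators $\operatorname{ad}N_v$ generate $\End_\Q(W)$. They generate a subring of finite index in the endomorphism ring of $W\cap\mathrm M_{2g}(\Z)$, and hence act irreducibly modulo every large prime $q$. Finally,
\[
(1+N_v)x(1-N_v)-(1-N_v)x(1+N_v)=2[N_v,x].
\]
So, for odd $q$, a subspace stable under $\Sp_{2g}(\F_q)$ is stable under all the $\operatorname{ad}N_v$.

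(2) Let $W^{(j)}$ be the span of the products of $j$ elements of $W$. Let $(w_i)$ and $(w_i^*)$ be dual bases of $W$ for the trace form. The element $\sum w_iw_i^*$ commutes with the symplectic group and has trace $\dim W$. It is a nonzero scalar, so $1\in W^{(2)}$.

The spaces $W^{(2j)}$ therefore increase with $j$, and $W^{(8g^2)}$ is the algebra generated by $W^{(2)}$. This algebra contains $[W,W]$, which is a submodule of $W^-$. That submodule is nonzero. This is clear for $W^-$, and for $g\geq2$ the space $W^+$ contains the matrices $\mathrm{diag}(X,{}^tX)$ with $X\in\mathfrak{sl}_g$. So the algebra contains $\mathfrak{sp}_{2g}$, and it equals $\mathrm M_{2g}(\Q)$ by Burnside's theorem. The products of $8g^2$ integral elements of $W$ thus span a subgroup of finite index in $\mathrm M_{2g}(\Z)$. This proves (2) for large $q$.

(3) Let $b$ be in the class. Choose an affine function $f$ which vanishes on the subspace but not on the whole class. Then $F(k)=f(k^\dagger bk)$ is a polynomial of degree at most $2$ in the entries of $k$, and it does not vanish on all of $\Sp_{2g}(\F_q)$.

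Every element of $\Sp_{2g}(\F_q)$ is a product of $4g$ transvections, some possibly trivial. Indeed, four suffice to send a given hyperbolic pair to another, and one continues in the orthogonal complement. The map
\[
\tau\big((a_j,v_j)_{j\leq4g}\big)=\prod_j(1+a_jN_{v_j})
\]
is thus a surjective polynomial map of degree at most $12g$. For each $k$, the polynomial $z\mapsto F(k\tau(z))$ is nonzero, of degree at most $24g$. By the Schwartz--Zippel lemma, it vanishes on a proportion at most $24g/q$ of the values of $z$. We average over $k$, and note that $k\tau(z)$ is then uniform in $\Sp_{2g}(\F_q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vectors}]
If $q\neq p$, the group $K_q$ acts on $\overline V$ through $\Sp_{2g}(\F_q)$, which is transitive on nonzero vectors. A proper subspace contains at most $q^{2g-1}-1$ of them.

Let $q=p$. If $g=1$, then $H=0$ and there is nothing to prove. Assume $g\geq2$. The ring $\mathfrak o$ contains the unramified quadratic extension of $\Z_p$. So $K_p$ contains the corresponding unitary group, which maps onto the unitary group of $\overline V=\F_{p^2}^{\,g}$ by Hensel's lemma. By Witt's theorem, the orbit of $v$ contains all the nonzero vectors with the same Hermitian norm. Their number is
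\[
p^{g-1}\big(p^g-(-1)^g\big)\qquad\text{or}\qquad\big(p^{g-1}-(-1)^{g-1}\big)\big(p^g-(-1)^g\big),
\]
according as this norm is nonzero or zero. Both numbers are at least $p^{2g-1}/2$, while $H$ has at most $p^{2g-2}$ elements.
\end{proof}

\end{document}
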